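\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}

\title{The Blokhuis--Seress--Wilbrink conjecture on exterior sets of conics in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

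\begin{document}
\begin{abstract}
A complete exterior set of a conic in $PG(2,q)$, $q$ odd, is a set of $(q+1)/2$ exterior points all of whose joining lines miss the conic. In 1992, Blokhuis, Seress and Wilbrink proved that such a set is collinear when $q\equiv 1\pmod 4$, and they conjectured the same for $q\equiv 3\pmod 4$ with $q>31$. We prove their conjecture for every field whose characteristic exceeds an absolute constant. In fact, $q/4+O(\sqrt q)$ points already force collinearity, and the constant $1/4$ is best possible. We deduce this from a structure theorem for much smaller sets, proved by a two-variable form of Stepanov's method.
\end{abstract}
\maketitle

\section{Introduction}
In what follows, $p$ is an odd prime, $q=p^h$, and $\C$ is a nondegenerate conic in the projective plane $PG(2,q)$. A line is \emph{external}, \emph{tangent} or \emph{secant} according as it contains $0$, $1$ or $2$ points of $\C$. A point off $\C$ is \emph{exterior} if it lies on two tangents, and \emph{interior} if it lies on none.

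An \emph{exterior set} is a set of points any two of which span an external line. No tangent contains two points of such a set. Hence an exterior set consisting of exterior points has at most $(q+1)/2$ elements, and it is called \emph{complete} if equality holds. The exterior points of an external line form a complete exterior set, which we call \emph{linear}. Blokhuis, Seress and Wilbrink \cite{BSW92} proved the following.

\begin{thm}[\cite{BSW92}]\label{thm:BSW}
If $q\equiv 1\pmod 4$, then every complete exterior set is linear. If $q\equiv 3\pmod 4$ and $7\le q\le 31$, then nonlinear complete exterior sets exist.
\end{thm}

The first assertion is closely related to the theorem of Carlitz \cite{C60} on permutations of $\F_q$ that preserve the quadratic character of differences. For the remaining fields, they made the following conjecture; see also \cite[Sections 1.1 and 3]{V11}.

\begin{conj}[\cite{BSW92}]\label{conj}
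If $q\equiv 3\pmod 4$ and $q>31$, then every complete exterior set is linear.
\end{conj}

The conjecture was checked by computer for $q<131$. Van de Voorde \cite{V11} showed that, for $q\equiv3\pmod 4$, a linear complete exterior set cannot be enlarged to an exterior set by a point off its line. We are not aware of an earlier proof of the conjecture for any infinite family of fields.

An exterior set is a clique in a graph on about $q^2$ vertices, with adjacency defined by a quadratic character. Conjecture~\ref{conj} thus concerns cliques of square-root size, the size at which the standard character sum estimates stop giving information. The model problem of this kind is to bound the clique number of the Paley graph of prime order $p$. Hanson and Petridis \cite{HP21} obtained the bound $\sqrt{p/2}+1$ by Stepanov's method \cite{S69}, and Cochrane \cite{Co26} recently lowered the exponent.

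\begin{thm}[\cite{Co26}]\label{thm:Co}
The Paley graph of prime order $p\equiv 1\pmod 4$ has clique number $O(p^{2/5})$.
\end{thm}

In our setting the vertices depend on two parameters, the field need not be prime, and cliques of square-root size do exist. The task is to show that they all come from lines.

\subsection{Complete exterior sets}
Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $p_0$ with the following property. Let $q=p^h$, where $p\ge p_0$ and $h$ is odd. If an exterior set of $\C$ consists of more than $q/4+5\sqrt q$ exterior points, then it is contained in an external line.
\end{thm}

The constant $1/4$ cannot be lowered. To see this, fix an external line $\ell$ and an exterior point $P\notin\ell$. The count in Section~\ref{sec:main} shows that $q/4+O(\sqrt q)$ exterior points of $\ell$ are joined to $P$ by external lines. Together with $P$, they form a noncollinear exterior set.

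If $q\equiv 3\pmod 4$, then $h$ is odd. We therefore obtain Conjecture~\ref{conj} in large characteristic, with no restriction on the degree of the field.

\begin{cor}\label{cor:main}
If $q\equiv 3\pmod 4$ is a power of a prime $p\ge p_0$, then every complete exterior set in $PG(2,q)$ is linear.
\end{cor}

The constant $p_0$ is effective but very large. Our argument does not cover the finitely many characteristics below $p_0$.

Exterior sets first arose in the study of \emph{sets without tangents}, that is, point sets that no line meets in exactly one point \cite{BSW91}. For $q=7$ and $q=11$, such a set can be obtained by adding $(q+1)/2$ exterior points to a conic. These are conjectured to be the only cases; see \cite[Section~3]{V11}.

\begin{cor}\label{cor:tangents}
If $q$ is a power of a prime $p\ge p_0$, then the union of $\C$ with $(q+1)/2$ exterior points is never a set without tangents.
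\end{cor}

\subsection{A structure theorem for smaller sets}
Theorem~\ref{thm:main} follows from a result that allows interior points, secant lines, and sets of size $o(q)$.

\begin{thm}\label{thm:structure}
There is an absolute constant $p_0$ with the following property. Let $q=p^h$, where $p\ge p_0$ and $h$ is odd. Let $\E$ be a set of at least $qp^{-1/1000}$ points off $\C$ whose joining lines are all external or all secant. Then some line contains all but at most
\[
2\log_2(q/|\E|)+2
\]
points of $\E$.
\end{thm}

The next example shows that the assumption on $h$ cannot be removed from this statement.

\begin{ex}
Let $q=q_0^2$, and suppose that $\C$ is defined over $\F_{q_0}$. Let $\E$ be the set of the $q_0(q_0-1)/2$ points of the subplane $PG(2,q_0)$ that are interior to $\C$ in that subplane. A line joining two of them is not a tangent and is defined over $\F_{q_0}$, so it is a secant in $PG(2,q)$. However, no line contains more than $(q_0+1)/2$ points of $\E$.
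\end{ex}

The proof of Theorem~\ref{thm:structure} has two parts. We first show that a curve containing many points of $\E$, relative to its degree, must be a line. Here we adapt the auxiliary polynomial of Hanson and Petridis \cite{HP21}.

We then show that such a curve exists. This part follows the plan of the proof of Theorem~\ref{thm:Co}, and we take three ideas from \cite{Co26}. The first is to multiply several Taylor expansions together. The second is to bound the span of their coefficients by a first-order differential identity. The third is to differentiate one forced relation in order to find a relation of low degree. We carry this out in two variables, after a Frobenius twist that handles all odd $h$ at once. The interpolation and Wronskian argument of \cite{Co26} is replaced by a study of the singular points of a partial differential operator, followed by a resultant estimate.

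\subsection*{Outline of the paper}
Section~\ref{sec:prelim} sets up coordinates and treats curves that contain many points of $\E$. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}. In Section~\ref{sec:main}, we deduce Theorem~\ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}
Let $k$ be an algebraic closure of $\F_q$, and let $\chi$ be the quadratic character of $\F_q$. We identify the points of the plane with nonzero binary quadratic forms up to scalars, in such a way that $\C$ is given by the vanishing of the discriminant $\Delta$. The tangents are then the lines $\ell_z$ consisting of the forms with a given root $z$. A point $P$ is exterior exactly when $\chi(\Delta(P))=1$.

Let $R(X,P)$ be the resultant of the forms $X$ and $P$; it is quadratic in each argument. The form $(\lambda,\mu)\mapsto\Delta(\lambda X+\mu P)$ has discriminant $16R(X,P)$. Hence the line $XP$ is external, tangent or secant according as $\chi(R(X,P))$ is $-1$, $0$ or $1$.

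We write the points off $\ell_\infty$ as $P=(u,v)$, corresponding to $g_P(z)=z^2+uz+v$. If $g_X$ has roots $x,y$, then
\[
R(X,P)=g_P(x)g_P(y).
\]
We often use the substitution $P=(-a-b,ab)$, which is \'etale where $a\ne b$. It identifies the polynomials in $P$ of degree at most $\delta$ with the symmetric polynomials of degree at most $\delta$ in each of $a,b$.

Call $\E\subseteq\F_q^2$ \emph{uniform} if $g_P$ is squarefree for all $P\in \E$, and there is $\eta\in\{\pm1\}$ such that
\begin{equation}\label{eq:uniform}
R(X,P)^{(q-1)/2}=\eta\qquad\text{for all distinct }X,P\in\E.
\end{equation}
The polynomials $g_P$, $P\in\E$, are then pairwise coprime. A set as in Theorem~\ref{thm:structure} becomes uniform after the removal of at most one point, namely a point on $\ell_\infty$.

We need the following standard consequence of Weil's bound.

\begin{lem}\label{lem:weil}
Let $F_1,\dots,F_j$ be binary quadratic forms over $\F_q$ such that no nonempty subproduct is a square over $k$. Let $\varepsilon_1,\dots,\varepsilon_j\in\{\pm1\}$. Then at most $(q+1)/2^j+2j\sqrt q$ points of $PG(1,q)$ satisfy $\chi(F_i)=\varepsilon_i$ for all $i$.
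\end{lem}
\begin{proof}
The number of such points is at most $2^{-j}\sum_{X}\prod_i(1+\varepsilon_i\chi(F_i(X)))$. Expand the product. By \cite[Theorem~5.41]{LN97}, the character sum of each nonempty subproduct has absolute value at most $(2j-1)\sqrt q+1$.
\end{proof}

Put $K=\lceil\sqrt q\,\rceil$. An irreducible plane curve over $k$ of degree $\gamma$ is \emph{rich} for $\E$ if $\gamma<\sqrt q$ and it contains at least $10K\gamma$ points of $\E$.

\begin{lem}\label{lem:rich}
A uniform set has at most one rich curve, and this curve is a line.
\end{lem}
\begin{proof}
Let $\Gamma$ and $\Gamma'$ be rich curves, possibly equal, of degrees $\gamma$ and $\gamma'$. Neither is $\C$ or a tangent. Choose disjoint sets $B\subseteq\E\cap\Gamma$ and $A\subseteq\E\cap\Gamma'$ with $|B|=5K\gamma$ and $|A|=5K\gamma'$. Put $d=(q-1)/2$.

Let $(\lambda_P)\in k^A$ be orthogonal to all polynomials of degree at most $2K$, and set
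\[
\Phi(X)=\sum_{P\in A}\lambda_PR(X,P)^{d+K}.
\]
Fix $X_0\in B$ and write $R(X,P)=R(X_0,P)+S(X,P)$. By \eqref{eq:uniform}, for $P\in A$ we have
\[
R(X,P)^{d+K}\equiv\eta\sum_{i=0}^{K}\binom{d+K}{i}R(X_0,P)^{K-i}S(X,P)^i
\]
modulo terms vanishing to order $K+1$ at $X=X_0$. The right side has degree at most $2K$ in $P$. Thus $\Phi$ vanishes to order at least $K+1$ at every point of $B$. Since $(K+1)|B|>2(d+K)\gamma$, B\'ezout's theorem shows that $\Phi$ vanishes on $\Gamma$.

Now let $X$ be a generic point of $\Gamma$, with coordinates in an algebraic closure $\Omega$ of $k(\Gamma)$. Since $(\lambda_P)$ was arbitrary, there is $H\in\Omega[P]$ of degree at most $2K$ with $R(X,P)^{d+K}=H(P)$ for all $P\in A$. Let $x,y$ be the roots of $g_X$. Squaring gives
\[
g_P(x^q)g_P(y^q)\bigl(g_P(x)g_P(y)\bigr)^{2K-1}=H(P)^2\qquad(P\in A).
\]
Both sides have degree at most $4K$, so the identity holds on all of $\Gamma'$. Consequently,
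\begin{equation}\label{eq:square}
g_P(x)g_P(y)g_P(x^q)g_P(y^q)\ \text{ is a square in }\Omega(\Gamma').
\end{equation}

The roots $x,y$ are distinct and transcendental over $k$, because $\Gamma$ is neither $\C$ nor a tangent. Also $[k(x,y):k(x)]\le\gamma$. Let $\varphi(a,b)=0$ be the equation of $\Gamma'$ after the substitution $P=(-a-b,ab)$. For $w\in\{x^q,y^q\}$, we have
\begin{equation}\label{eq:noFrob}
w\neq x\quad\text{and}\quad\varphi(x,w)\ne0.
\end{equation}
Indeed, otherwise $q\le[k(x,y):k(w)]\le\gamma\gamma'<q$.

Consider a point $P_0$ where $\ell_x$ meets the projective closure of $\Gamma'$. It is not defined over $k$, so it is a generic point of $\Gamma'$. In particular, it is affine, smooth, and off $\C$. Let $w$ be the second root of $g_{P_0}$. The intersection multiplicity at $P_0$ is the multiplicity of $w$ as a root of $\varphi(x,b)\in k(x)[b]$. By smoothness, exactly one irreducible factor of $\varphi$ vanishes at $(x,w)$, and it occurs once. This factor is irreducible over $k(x)$, so the multiplicity is a power of $p$. In particular, it is odd.

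By \eqref{eq:square}, one of $\ell_y,\ell_{x^q},\ell_{y^q}$ also passes through $P_0$. By \eqref{eq:noFrob}, this forces $P_0=X$. Hence $\Gamma'=\Gamma$, and $\ell_x$ meets $\Gamma$ only at $X$. By symmetry, so does $\ell_y$. Two distinct lines therefore meet $\Gamma$ with multiplicity $\gamma$ at the smooth point $X$, which gives $\gamma=1$.
\end{proof}

When there is no rich curve, we can bound multiplicities as well.

\begin{lem}\label{lem:mult}
Suppose that $\E\subseteq \F_q^2$ has at most $q$ points and no rich curve. Then every nonzero polynomial $H$ in two variables, over any extension of $k$, satisfies
\[
\sum_{P\in\E}\mult_PH\le 11K\deg H.
\]
\end{lem}
\begin{proof}
By expanding the coefficients in a basis over $k$ and then factoring, we may assume that $H$ is an irreducible polynomial over $k$. Let $\gamma$ be its degree. It has at most $10K\gamma$ zeros in $\E$; for $\gamma\ge\sqrt q$ this holds because $|\E|\le q$. The multiplicities $m_P$ of these zeros satisfy $\sum m_P(m_P-1)\le\gamma^2$; see \cite[Section~5.4]{F69}. By the Cauchy--Schwarz inequality, $\sum(m_P-1)\le\gamma\sqrt{|\E|}\le K\gamma$.
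\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}
In this section $h$ is odd and $p$ is sufficiently large. All asymptotic notation refers to $p\to\infty$ and is uniform in $h$. Put $m=\lfloor qp^{-0.002}\rfloor$. The main step is the following.

\begin{prop}\label{prop}
Every uniform set of $4m$ points has a rich curve.
\end{prop}

Suppose that $\E$ is a counterexample. We will construct a nonzero differential operator with coefficients of low degree, and then show that its leading coefficients have too many zeros.

\subsection{Notation}
Write $q=pQ^2$, and set
\[
L=\lfloor p^{0.3}\rfloor,\quad L^*=\lfloor p^{0.35}\rfloor,\quad n=\lfloor p^{0.48}\rfloor,\quad M=\lfloor p^{0.51}\rfloor,\quad M^*=\lfloor p^{0.52}\rfloor .
\]
Since $KQ\le 2q/\sqrt p$, Lemma~\ref{lem:mult} has the following consequence.
\begin{equation}\label{eq:Z}
\text{A nonzero polynomial of degree at most $p^{0.49}Q$ has fewer than $m/2$ zeros in $\E$.}
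\end{equation}
Partition $\E$ into four sets $A_1,A_2,A_3,B$ of size $m$, and put $\bA=A_1\times A_2\times A_3$. For each $P\in\E$, fix a root $a_P\in k$ of $g_P$.

For $P=(u,v)$, write $\bar P=(u^Q,v^Q)$, so that $a_P^Q$ is a root of $g_{\bar P}$. Put $N=(pQ+1)/2$. As $QN=(q-1)/2+(Q+1)/2$, equation \eqref{eq:uniform} gives
\begin{equation}\label{eq:twist}
R(\bar X,\bar P)^N=\eta\,R(X,P)^{(Q+1)/2}\qquad\text{for distinct }X,P\in\E.
\end{equation}
Write $(\theta)_i=\theta(\theta-1)\cdots(\theta-i+1)$. Since $2N\equiv1\pmod p$, we have
\begin{equation}\label{eq:fall}
(s-N)_i\ne0\text{ in }k\qquad\text{for all integers $s$ and $i\ge 0$ with }|s|+i<(p-1)/2.
\end{equation}

Let $P_1,P_2,P_3$ be variable points, let $F=k(x,y)$, and define
\[
G(z)=g_{\bar P_1}(z)\,g_{\bar P_2}(z)\,g_{\bar P_3}(z),\qquad f=\bigl(G(x)G(y)\bigr)^{-N}.
\]
Let $\Lambda=\{0,\dots,Q-1\}^2$. We write $P^\mu=u^{\mu_1}v^{\mu_2}$; the monomials $P^\mu$ with $\mu\in\Lambda$ form a basis of $k[P]$ over $k[\bar P]$. For $\bL=(L_1,L_2,L_3)$, let $\Psi(\bL)$ be the $F$-span of the monomials
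\[
\prod_{t=1}^3P_t^{\mu_t}\bar P_t^{\nu_t}\qquad(\mu_t\in\Lambda,\ |\nu_t|\le L_t).
\]
Its dimension is $Q^6\prod_t\sigma(L_t)$, where $\sigma(j)=(j+1)(j+2)/2$. Its elements have degree at most $(L_t+2)Q$ in $P_t$. With $\mathbf 2=(2,2,2)$, we have
\begin{equation}\label{eq:products}
\Psi(\bL)\Psi(\bL')\subseteq\Psi(\bL+\bL'+\mathbf 2),\qquad \pi\Psi(\bL)\subseteq\Psi(\bL+\mathbf 2)
\end{equation}
for every polynomial $\pi$ of degree at most $Q+1$ in each $P_t$. Finally, let
\[
V(\bL;J)=\sum_{0\le i,j\le J}\Psi(\bL)\,\partial_x^i\partial_y^jf\ \subseteq F(P_1,P_2,P_3).
\]
Elements of these spaces restrict to $F$-valued functions on $\bA$, and restriction commutes with $\partial_x$ and $\partial_y$.

\subsection{A forced relation}
We begin with a two-variable version of the dimension bound in \cite[Section~3.2]{Co26}.

\begin{claim}\label{cl:dim}
With $\theta_t=2/(L_t+2)$, we have
\[
\frac{\dim V(\bL;J)}{\dim\Psi(\bL)}\le1+2J\sum_t\theta_t+J^2\Bigl(\sum_t\frac1{\sigma(L_t)}+\sum_{t\ne t'}\theta_t\theta_{t'}\Bigr).
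\]
\end{claim}
\begin{poc}
Put $U_t=g_{\bar P_t}(x)$ and $W_t=g_{\bar P_t}(y)$. These are affine coordinates for $\bar P_t$ over $F$. Hence $\Psi(\bL)$ has the basis
\[
\prod_tP_t^{\mu_t}U_t^{\alpha_t}W_t^{\beta_t}\qquad(\mu_t\in\Lambda,\ \alpha_t+\beta_t\le L_t).
\]
Differentiate the identity $G(x)\partial_xf=-NG'(x)f$. For $i\ge1$, this expresses $G(x)\partial_x^i\partial_y^jf$ as an integer combination of the terms $G^{(i-l)}(x)\partial_x^l\partial_y^jf$ with $l<i$. Here $G(x)=U_1U_2U_3$, and each derivative of $G$ has degree at most one in each $\bar P_t$. The same holds in the variable $y$.

By induction on $i+j$, the space $V(\bL;J)$ is therefore spanned by those products of a basis element with $\partial_x^i\partial_y^jf$ in which some $\alpha_t$ is zero if $i\ge1$, and some $\beta_{t'}$ is zero if $j\ge1$. The proportion of basis elements with $\alpha_t=0$ is $\theta_t$, and likewise for $\beta_t=0$. The proportion with $\alpha_t=\beta_t=0$ is $1/\sigma(L_t)$. Summing over $i,j$ gives the bound.
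\end{poc}

Put $V_0=V(L+2,L+2,L+2;M)$.

\begin{claim}\label{cl:relation}
There are $\psi_0\in\Psi(L,L,L)$ and a nonzero $w\in V_0$ that agree on $\bA$.
\end{claim}
\begin{poc}
Form a matrix with columns indexed by $\bA$ and rows of two kinds. The rows of the first kind are the functions $\psi\,\partial_x^i\partial_y^jf$ spanning $V_0$, with $\psi$ a monomial. The rows of the second kind are the $r=\dim\Psi(L,L,L)$ monomials spanning $\Psi(L,L,L)$. Let $\rho$ be the rank over $F$ of the rows of the first kind. Claim~\ref{cl:dim} gives $\rho=O(rM^2/L^2)$.

Suppose that the whole matrix has rank $\rho+r$. Multiply each column by the corresponding specialization of $(G(x)G(y))^{N+M}$. The entries become polynomials. Their degree in each of $x,y$ is at most $6M$ in rows of the first kind, and at most $6(N+M)$ in rows of the second kind. Choose a nonzero minor $D\in k[x,y]$ that uses $\rho$ rows of the first kind and all $r$ rows of the second kind. Since $M^3/L^2=O(p^{0.93})$, we have
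\[
\deg_xD,\ \deg_yD\le6M\rho+6(N+M)r\le4rpQ.
\]

Fix $X\in B$. Let $x_0,y_0$ be the roots of $g_{\bar X}$, and let $\m$ be the maximal ideal of the local ring at $(x_0,y_0)$. Put $\pi=\eta\prod_tR(X,P_t)^{(Q+1)/2}$, which has degree at most $Q+1$ in each $P_t$. By \eqref{eq:twist}, we have $\pi f(x_0,y_0)=1$ on $\bA$. For each row $\psi$ of the second kind, Taylor's formula now gives
\[
\psi\equiv\sum_{0\le i,j\le M}\frac{(x_0-x)^i(y_0-y)^j}{i!\,j!}\,\pi\psi\,\partial_x^i\partial_y^jf\pmod{\m^{M+1}}\qquad\text{on }\bA.
\]
By \eqref{eq:products}, the right side is a combination of rows of the first kind. Any $\rho+1$ such combinations are dependent. Expanding $D$ multilinearly in its last $r$ rows, we conclude that $D\in\m^{r(M+1)}$.

The product $D(x,y)D(y,x)$ is thus a nonzero polynomial in $(-x-y,xy)$ of degree at most $8rpQ$. It has multiplicity at least $rM$ at $\bar X$ for every $X\in B$. Apply Lemma~\ref{lem:mult} after taking $Q$-th roots of its coefficients. This gives
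\[
Mm\le88KpQ\le176\,q\sqrt p,
\]
which is false because $Mm\sim qp^{0.508}$.

The rank is therefore less than $\rho+r$, so some nonzero $\psi_0\in\Psi(L,L,L)$ agrees on $\bA$ with some $w\in V_0$. Applying \eqref{eq:Z} in each variable shows that $\psi_0$ does not vanish identically on $\bA$. Hence $w\ne0$.
\end{poc}

\subsection{An operator of low degree}
Let $\mathcal O$ be the set of operators $\psi\,\partial_x^i\partial_y^j$, where $\psi$ is one of the monomials spanning $\Psi(L^*,L^*,0)$ and $0\le i,j\le M^*$. Then
\[
|\mathcal O|=Q^6\sigma(L^*)^2(M^*+1)^2.
\]

\begin{claim}\label{cl:indep}
The rational functions $Tw$, $T\in\mathcal O$, are linearly independent over $F$.
\end{claim}
\begin{poc}
Put $k_1=k(P_1,P_2)$ and $P_3=(-a-b,ab)$, with $a,b$ indeterminates. Let $\xi=x-a^Q$ and $\zeta=y-b^Q$. We expand in $k_1(a,b)((\zeta))((\xi))$. Write $\val(e)=(i,j)$ if the lowest power of $\xi$ in $e$ is $\xi^i$ and its coefficient has order $j$ in $\zeta$. This is a valuation for the lexicographic order, and it is zero on $k_1(x,y)^*$.

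Up to a factor in $F^*$, we have $w=H\cdot(G(x)G(y))^{-N-M}$, where $H$ is a nonzero polynomial of degree at most $(L+4+2M)Q$ in each of $a,b$. Since $\xi$ has degree $Q$ in $a$ and $\zeta$ has degree $Q$ in $b$, both entries of $\val(H)$ lie between $0$ and $L+4+2M$. Also $\val(G(x))=(1,0)$ and $\val(G(y))=(0,1)$. It follows from \eqref{eq:fall} that
\[
\val(\partial_x^i\partial_y^jw)=\val(w)-(i,j)\qquad(0\le i,j\le M^*).
\]

The field $k_1(a,b)$ is separable over $k_1(P_3)$ and purely inseparable of degree $Q^2$ over $k_1(a^Q,b^Q)$. It is therefore generated over the latter field by the coordinates of $P_3$, and the monomials $P_3^\mu$, $\mu\in\Lambda$, form a basis of this extension. So every nontrivial $k_1(x,y)$-combination of these monomials is nonzero at $\xi=\zeta=0$, and has valuation zero.

Now take a nontrivial $F$-combination of the $Tw$ and group its terms according to $(i,j)$. The nonzero groups have distinct valuations, so the combination is nonzero.
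\end{poc}

\begin{claim}\label{cl:operator}
There is a nonzero operator
\[
\D=\sum_{\mu\in\Lambda}P_3^\mu\D_\mu,\qquad \D_\mu=\sum_{0\le i,j\le M^*}c_{\mu ij}(x,y,P_1,P_2)\,\partial_x^i\partial_y^j,
\]
such that $\D f$ vanishes on $\bA$. The $c_{\mu ij}$ are polynomials over $k$, of degree at most $p^{0.53}$ in each of $x,y$ and at most $p^{0.36}Q$ in each of $P_1,P_2$.
\end{claim}
\begin{poc}
By \eqref{eq:products}, all the functions $Tw$ and $Tf$ with $T\in\mathcal O$ lie in
\[
V^*=V(L^*+L+4,\ L^*+L+4,\ L+4;\ M^*+M).
\]
Apply Claim~\ref{cl:dim} to $V^*$. We have $L=o(L^*)$, $L=o(M^*)$ and $M=o(M^*)$, so the term $J^2/\sigma(L_3)$ dominates. This gives $\dim V^*\le(1+o(1))|\mathcal O|$.

By Claim~\ref{cl:indep}, the functions $Tw$ span a subspace of $V^*$ of codimension $o(|\mathcal O|)$. On $\bA$, they agree with the functions $T\psi_0$. These lie in $\Psi(L^*+L+2,L^*+L+2,L+2)$, which has dimension $o(|\mathcal O|)$. Hence the restriction of $V^*$ to $\bA$ has dimension $o(|\mathcal O|)$. In particular, we can choose at most $|\mathcal O|/4$ points of $\bA$ such that an $F$-combination of the $Tf$ that vanishes at these points vanishes on all of $\bA$.

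We look for such a combination whose coefficients are polynomials of degree at most $6M^*$ in each of $x,y$. There are $(6M^*+1)^2|\mathcal O|$ unknowns over $k$. After multiplication by $(G(x)G(y))^{N+M^*}$, each chosen point imposes at most $(12M^*+1)^2<4(6M^*+1)^2$ linear conditions. So a nonzero solution exists. The degree bounds follow from $6M^*\le p^{0.53}$ and $L^*+2\le p^{0.36}$.
\end{poc}

\subsection{Singular points of the operator}
Fix $P_1\in A_1$ and $P_2\in A_2$. In this subsection, put
\[
x_0=a_{P_1}^Q,\qquad y_0=a_{P_2}^Q,\qquad \xi=x-x_0,\qquad \zeta=y-y_0,\qquad \m=(\xi,\zeta)\subseteq k[[\xi,\zeta]].
\]
Note that $x_0\neq y_0$. For $P\in A_3$, the function $f_P=(g_{\bar P}(x)g_{\bar P}(y))^{-N}$ is a unit in $k[[\xi,\zeta]]$. We first show that these units span all jets of order less than $4n$.

\begin{claim}\label{cl:jets}
For any series $H_\mu\in k[[\xi,\zeta]]$, $\mu\in\Lambda$, there are $\lambda_P\in k$ such that
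\[
\sum_{P\in A_3}\lambda_PP^\mu f_P\equiv H_\mu\pmod{\m^{4n}}\qquad\text{for all }\mu\in\Lambda.
\]
\end{claim}
\begin{poc}
Put $U=g_{\bar P}(x_0)$ and $W=g_{\bar P}(y_0)$. These are affine coordinates for $\bar P$. By the binomial theorem, the coefficient of $\xi^l\zeta^{l'}$ in $f_P$ is $U^{-N-l}W^{-N-l'}e_{ll'}$, where $e_{ll'}$ is a polynomial in $\bar P$ of degree at most $l+l'$. For $l+l'<4n$, its value at $U=W=0$ is
\[
\binom{-N}{l}\binom{-N}{l'}(x_0-y_0)^l(y_0-x_0)^{l'},
\]
which is nonzero by \eqref{eq:fall}.

By duality, it suffices to show that the functions
\[
P^\mu\,U^{4n-l}W^{4n-l'}e_{ll'}\qquad(\mu\in\Lambda,\ l+l'<4n)
\]
are linearly independent on $A_3$. They have degree at most $(8n+2)Q$ in $P$. By \eqref{eq:Z}, a dependence on $A_3$ is therefore a polynomial identity. The $P^\mu$ are independent over $k[\bar P]$, so we may treat each $\mu$ separately. For fixed $\mu$, the remaining factors have distinct lowest monomials in $U,W$, and so they are independent.
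\end{poc}

Let $J$ be the largest value of $i+j$ for which some $c_{\mu ij}$ is a nonzero polynomial. It does not depend on the chosen points $P_1,P_2$.

\begin{claim}\label{cl:sing}
If $i+j=J$, then $c_{\mu ij}(x,y,P_1,P_2)\in\m^{4n}$ for every $\mu$.
\end{claim}
\begin{poc}
Suppose not. Expand $c_{\mu ij}=\sum_{s,t}c_{\mu ij}^{s,t}\xi^s\zeta^t$, and let $\omega$ be the least value of $s+t-i-j$ with $c_{\mu ij}^{s,t}\ne0$. Then $\omega\le4n-1-J$, and each $\D_\mu$ maps a Laurent monomial of total degree $\delta$ to terms of total degree at least $\delta+\omega$.

Choose $\mu_0$ and integers $\omega_1,\omega_2$ with $\omega_1+\omega_2=\omega$ such that the indicial polynomial
\[
\Phi(\theta_1,\theta_2)=\sum_{i,j}c_{\mu_0ij}^{\,i+\omega_1,\,j+\omega_2}\,(\theta_1)_i(\theta_2)_j
\]
is nonzero. Each of its terms has $i\ge i_0:=\max(0,-\omega_1)$ and $j\ge j_0:=\max(0,-\omega_2)$. Thus $i_0,j_0\le M^*$, and
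\[
\Phi=(\theta_1)_{i_0}(\theta_2)_{j_0}\Phi_1,\qquad \deg\Phi_1\le J-i_0-j_0\le J+\omega\le4n-1.
\]

The polynomials $g_{\bar P_1}$ and $g_{\bar P_2}$ are squarefree and coprime. So for $P_3=P\in A_3$ we have $f=\xi^{-N}\zeta^{-N}ef_P$, where $e$ is a unit independent of $P$. Fix $l,l'\ge0$ with $l+l'<4n$. Apply Claim~\ref{cl:jets} with $H_{\mu_0}=e^{-1}\xi^l\zeta^{l'}$ and $H_\mu=0$ for $\mu\ne\mu_0$. Summing the equations $\D f=0$ with the weights $\lambda_P$, we find that
\[
\D_{\mu_0}\bigl(\xi^{l-N}\zeta^{l'-N}\bigr)
\]
has only terms of total degree at least $4n-2N+\omega$. In particular, its coefficient of $\xi^{l-N+\omega_1}\zeta^{l'-N+\omega_2}$ is zero. This coefficient is $\Phi(l-N,l'-N)$.

By \eqref{eq:fall}, it follows that $\Phi_1(l-N,l'-N)=0$ whenever $l+l'\le4n-1$. Since $4n<p$, a polynomial of degree at most $4n-1$ that vanishes on this triangular grid is zero. This is a contradiction.
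\end{poc}

\subsection{A zero estimate}
The next claim shows that so much vanishing is impossible.

\begin{claim}\label{cl:zero}
Let $t\in\{1,2\}$. Let $c\in k[z,P]$ satisfy $\deg_zc\le p^{0.53}$ and $\deg_Pc\le p^{0.36}Q$. If $(z-a_P^Q)^{2n}$ divides $c(z,P)$ for every $P\in A_t$, then $c=0$.
\end{claim}
\begin{poc}
Suppose that $c\ne0$. Write $c=c_1c_2$, where $c_1$ collects the irreducible factors of multiplicity greater than $n$. Let $c_0$ be the product of the distinct irreducible factors of $c_1$. Then $\deg_zc_0\le p^{0.06}$ and $\deg_Pc_0<Q$.

After the substitution $P=(-a-b,ab)$, the polynomial $c_0$ has degree less than $Q$ in $a$. It therefore stays nonzero when we set $z=a^Q$. Hence $c_0(a^Q,P)\,c_0(b^Q,P)$ is a nonzero polynomial in $P$ of degree at most $(p^{0.06}+2)Q$. By \eqref{eq:Z}, it has no zero on some set $S\subseteq A_t$ with $|S|>m/2$. For every $P\in S$, it follows that $(z-a_P^Q)^{2n}$ divides $c_2(z,P)$.

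Let $\delta=\deg_zc_2$. If $\delta<2n$, then all coefficients of $c_2$ in $z$ vanish on $S$, contrary to \eqref{eq:Z}. So $2n\le\delta<p$. In particular, the irreducible factors of $c_2$ over $k(P)$ are separable, and all roots of $c_2$ have multiplicity at most $n$. We can thus choose a $k$-linear combination $c_3$ of $c_2,\partial_zc_2,\dots,\partial_z^nc_2$ that is coprime to $c_2$ in $k(P)[z]$.

Consider the linear map $(e_2,e_3)\mapsto e_2c_2+e_3c_3$, from pairs of polynomials in $z$ of degree less than $\delta$ to polynomials of degree less than $2\delta$. Its determinant is a nonzero polynomial in $P$ of degree at most $2p^{0.89}Q$. At each $P\in S$, the image consists of multiples of $(z-a_P^Q)^n$. The map then has corank at least $n$, so the determinant has multiplicity at least $n$ at $P$. Lemma~\ref{lem:mult} gives
\[
nm/2\le22Kp^{0.89}Q\le44\,qp^{0.39}.
\]
This is false because $nm\sim qp^{0.478}$.
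\end{poc}

\begin{proof}[Proof of Proposition~\ref{prop}]
Choose a nonzero polynomial $c=c_{\mu ij}$ with $i+j=J$. Fix $P_1\in A_1$ and $0\le s<2n$, and consider
\[
(\partial_x^sc)(a_{P_1}^Q,y,P_1,P_2)\in k[y,P_2].
\]
By Claim~\ref{cl:sing}, it is divisible by $(y-a_{P_2}^Q)^{2n}$ for every $P_2\in A_2$. By Claim~\ref{cl:zero}, it is zero.

Hence, for every $P_1\in A_1$, the polynomial $c$ is divisible by $(x-a_{P_1}^Q)^{2n}$, with $y$ and $P_2$ left as variables. Apply Claim~\ref{cl:zero} to each coefficient of $c$ with respect to $y$ and $P_2$. This gives $c=0$, a contradiction.
\end{proof}

\subsection{Completion of the proof}
Now let $\E$ be as in Theorem~\ref{thm:structure}, so that $m=o(|\E|)$. Let $\E'$ be the uniform set $\E\setminus\ell_\infty$. By Proposition~\ref{prop} and Lemma~\ref{lem:rich}, the set $\E'$ has exactly one rich curve, and it is a line $\ell$. Fewer than $4m$ points of $\E'$ lie off $\ell$, since otherwise Proposition~\ref{prop} would give a second rich curve. Thus
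\begin{equation}\label{eq:most}
|\E\cap\ell|\ge(1-o(1))|\E|.
\end{equation}
The line $\ell$ is defined over $\F_q$ and is not a tangent. Also, \eqref{eq:most} implies that $|\E|<2q$.

Let $t=|\E\setminus\ell|$. For $P\in\E\setminus\ell$, the restriction of $R(\cdot,P)$ to $\ell$ is a binary quadratic form. Its zeros over $k$ are the two distinct points where the tangents through $P$ meet $\ell$. Regard $P$ as an edge joining these two points. The $2t$ tangents are distinct, and each point of $\ell$ lies on at most two tangents. We therefore obtain a loopless multigraph of maximum degree at most two. It contains a forest with at least $t/2$ edges.

Every nonempty set of edges of a forest has a vertex of degree one. So no nonempty product of the corresponding forms is a square over $k$. By Lemma~\ref{lem:weil},
\[
|\E\cap\ell|\le(q+1)/2^j+2j\sqrt q\qquad(1\le j\le\lceil t/2\rceil).
\]
For $j=\lfloor\log_2(q/|\E|)\rfloor+2$, the right side is at most $(1/2+o(1))|\E|$, which contradicts \eqref{eq:most}. Hence $\lceil t/2\rceil\le j-1$ for this $j$, and $t\le2\log_2(q/|\E|)+2$. This proves Theorem~\ref{thm:structure}.

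\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $\E$ be an exterior set consisting of more than $q/4+5\sqrt q$ exterior points, and let $p$ be sufficiently large. By Theorem~\ref{thm:structure}, some line $\ell$ contains all but at most six points of $\E$. This line is external.

Suppose that there is a point $P\in\E\setminus\ell$. Every $X\in\E\cap\ell$ satisfies
\[
\chi(\Delta(X))=1,\qquad \chi(R(X,P))=-1.
\]
Since $\ell$ is external, the restriction of $\Delta$ to $\ell$ has two distinct zeros, neither defined over $\F_q$. Since $P$ is exterior and $P\notin\ell$, the restriction of $R(\cdot,P)$ to $\ell$ has two distinct zeros, both defined over $\F_q$. So neither form is a square over $k$, and neither is their product. Lemma~\ref{lem:weil} now gives
\[
|\E|\le\frac{q+1}{4}+4\sqrt q+6\le\frac q4+5\sqrt q,
\]
a contradiction. Therefore $\E\subseteq\ell$, which proves Theorem~\ref{thm:main}.

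We may take $p_0$ so large that $(q+1)/2>q/4+5\sqrt q$. Corollary~\ref{cor:main} then follows, because an external line has exactly $(q+1)/2$ exterior points.

Finally, suppose that $\E$ consists of $(q+1)/2$ exterior points and that $\C\cup\E$ is a set without tangents. Each $P\in\E$ lies on $(q-1)/2$ external lines, and each of these must contain another point of $\E$. There are only $(q-1)/2$ other points. So $\E$ is a complete exterior set with no three points collinear. This contradicts Theorem~\ref{thm:BSW} if $q\equiv1\pmod4$, and Corollary~\ref{cor:main} if $q\equiv3\pmod4$. Corollary~\ref{cor:tangents} follows.

\end{document}
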